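\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,booktabs,mathrsfs,fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\T}{\mathscr{G}_{\mathrm{CM}}}
\newcommand{\M}{\mathscr{M}}
\newcommand{\sA}{\mathcal{A}}
\newcommand{\sB}{\mathcal{B}}
\newcommand{\sC}{\mathcal{C}}
\newcommand{\sH}{\mathcal{H}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\gal}{\mathfrak{g}}
\newcommand{\tors}{\operatorname{tors}}
\newcommand{\lcm}{\operatorname{lcm}}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}

\title{Torsion subgroups of CM elliptic curves over number fields of arbitrary degree}
\author{Claude}
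\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, for every positive integer $d$, the set $\T(d)$ of groups that occur as the full torsion subgroup of a CM elliptic curve over a number field of degree $d$. This removes the hypothesis that $d$ is odd from a theorem of Bourdon and Pollack. The answer is a pair of divisibility conditions on $d$, and we obtain it for each endomorphism ring separately. There are two statistical applications. (1) The degrees sharing a given $\T(d)$ have a logarithmic density. It is positive for $d=2$, while for $d=4$ it vanishes exactly when almost all integers are divisible by a class number $h(\Delta)$ with $\Delta\equiv1\pmod{24}$. (2) Up to a small factor, $\max_{d\le x}\#\T(d)$ is the size of the largest fiber of Euler's function over $[1,x]$. Hence a conjecture of Bourdon and Pollack is equivalent to a conjecture of Pomerance.
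\end{abstract}

\maketitle

\section{Introduction}

Write $\T(d)$ for the finite set of isomorphism classes of groups $E(F)[\tors]$, where $F$ runs over number fields of degree $d$ and $E_{/F}$ over elliptic curves with complex multiplication (CM). Olson \cite{Olson} found the six members of $\T(1)$. Clark, Corn, Rice, and Stankewicz \cite{CCRS} computed $\T(d)$ for $d\le13$. Building on \cite{BCS}, Bourdon and Pollack then settled all odd degrees.

To state their result we fix some notation. A \emph{discriminant} is a negative integer $\Delta\equiv0,1\pmod4$, not necessarily fundamental. A curve has \emph{$\Delta$-CM} if its geometric endomorphism ring is the order of discriminant $\Delta$. Let $h(\Delta)$ be the class number of this order, and put
\[ h'(-3)=\tfrac13,\qquad h'(-4)=\tfrac12,\qquad h'(\Delta)=h(\Delta)\quad\text{for }\Delta<-4. \]

\begin{thm}[Strong Odd Degree Theorem, \cite{BP}]\label{thm:odd}
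Let $d$ be odd. Then $\T(d)$ consists of $\T(1)$ and the following groups, where $\ell\equiv3\pmod4$ is prime, $\ell^n>3$, and $g=h'(-\ell)\cdot\frac{\ell-1}{2}\cdot\ell^{\lfloor3n/2\rfloor-1}$:
\begin{enumerate}
\item $\Z/\ell^n\Z$, when $\ell\equiv3\pmod8$ and $g\mid d$;
\item $\Z/2\ell^n\Z$, when $\ell\equiv3\pmod8$ and $3g\mid d$, or $\ell\equiv7\pmod8$ and $g\mid d$.
\end{enumerate}
\end{thm}

For $M\mid N$, put $G_{M,N}=\Z/M\Z\oplus\Z/N\Z$. Most later work concerns \emph{embeddings} $G_{M,N}\hookrightarrow E(F)$. Bourdon and Clark \cite{BC1,BC2} found, for each $\Delta$, the least degree in which there is such an embedding. Clark \cite{Clark} and Clark and Saia \cite{CS} determined the degrees of all CM points on $X_1(M,N)$, and so all degrees in which there is an embedding. They note that this leads to an algorithm for listing CM torsion in a given degree. Among even degrees beyond $13$, the set $\T(d)$ itself was described by Bourdon and Chaos \cite{BCh} when $d$ is twice a prime.

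Our main theorem is a closed criterion for an \emph{isomorphism} $G_{M,N}\cong E(F)[\tors]$, valid in every degree. Call $G_{1,1}$, $G_{1,2}$, $G_{1,3}$, and $G_{2,2}$ \emph{small}. For $M\le2$, put $N^*=4MN$ if $4\mid MN$, and $N^*=N$ otherwise.

\begin{thm}[All Degree Theorem]\label{thm:main}
Let $d$ be any positive integer. The four small groups belong to $\T(d)$. Any other group $G_{M,N}$ belongs to $\T(d)$ if and only if there is a discriminant $\Delta$, with $\Delta\equiv5\pmod8$ if $N$ is odd, for which one of the following holds:
\begin{enumerate}
\item[(a)] $\Delta$ is a square modulo $4N/M$, and $d$ is a multiple of $\varphi(N)\,h'(M^2\Delta)$;
\item[(b)] $M\le2$, $N^*\mid\Delta$, and $d$ is a multiple of $\frac12\varphi(N)\,h(\Delta)$.
\end{enumerate}
\end{thm}

\noindent Only finitely many $\Delta$ are relevant for a given $d$. In \S\ref{sec:table} we record the outcome for $d=16$, the least degree not covered by \cite{CCRS,BP,BCh}.

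We deduce Theorem \ref{thm:main} from a sharper result in which the endomorphism ring is prescribed. Below, $v_p$ is the $p$-adic valuation.

\begin{thm}\label{thm:order}
Let $\Delta$ be a discriminant, let $K=\Q(\sqrt\Delta)$, and suppose $G=G_{M,N}$ is not small.
\begin{enumerate}
\item $G$ is the torsion subgroup of a $\Delta$-CM elliptic curve over a degree $d$ number field containing $K$ if and only if all of the following hold: $\Delta$ is a square modulo $4N/M$; $N$ is even if $\Delta$ is even; $M$ is even if $\Delta\equiv1\pmod8$; and $d$ is a multiple of $\varphi(N)\,h'(M^2\Delta)$.
\item $G$ is the torsion subgroup of a $\Delta$-CM elliptic curve over a degree $d$ number field not containing $K$ if and only if $(M,\Delta,v_2(N))$ appears in the table below and $d$ is a multiple of
\[ \tfrac12\varphi(N)\,h'(m^2\Delta),\qquad\text{where }m=\lcm\bigl(M,\,N/\gcd(N,\Delta^*)\bigr). \]
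In that case the field can be chosen to have a real embedding.
\end{enumerate}
\[
\begin{array}{clcc}
\toprule
M & \Delta & v_2(N) & \Delta^*\\
\midrule
1 & 5 \bmod 8 & \ge0 & \Delta\\
1 & 1 \bmod 8 & \ge1 & \Delta\\
1 & 12 \bmod 16 & \ge1 & \Delta/2\\
1 & 4,\,8 \bmod 16 & 1 & \Delta/2\\
1 & 16 \bmod 32 & 1,\,2 & \Delta/4\\
1 & 0 \bmod 32 & \ge1 & \Delta/4\\
2 & 0 \bmod 4 & \ge1 & \Delta/4\\
\bottomrule
\end{array}
\]
\end{thm}

Isomorphisms and embeddings behave differently. For a fixed $\Delta$, every $G_{M,N}$ embeds in some degree, but $\Z/4\Z$ is not the torsion subgroup of a $(-8)$-CM curve over any number field. When $\Delta$ varies, $\Z/5\Z$ embeds in degree $2$ but is first a torsion subgroup in degree $4$. It turns out that discrepancies of this second kind are confined to groups of odd order.

\begin{cor}\label{cor:even}
If $G\in\T(d)$, then every subgroup of $G$ of even order is in $\T(d)$.
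\end{cor}

The proofs start from Stevenhagen's description of the Galois image \cite{Stev}, and we follow Bourdon and Clark in computing degrees from the action of the Cartan subgroup. The conditions on $\Delta$ in (a) and (b) correspond to the criteria for rational cyclic isogenies found by Bourdon and Clark \cite{BC1} and by Kwon \cite{Kwon}. The additional step is to decide when a finite subgroup is the whole fixed set of its stabilizer. This reduces to congruences on a binary quadratic form, and no machine computation is needed.

We turn to statistics. As in \cite{BP}, call $d'$ a \emph{$d$-Olson degree} if $\T(d')=\T(d)$. Clark asked whether the $d$-Olson degrees always have an asymptotic density, and whether these densities sum to $1$ \cite[Questions 1.6]{BP}. The odd degree version is proved in \cite{BP}, where the densities are also shown to be positive. Bourdon and Chaos \cite{BCh} note that it is open whether any even $d$ gives a set of positive density, and they record Clark's observation that there are infinitely many $2$-Olson degrees.

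\begin{thm}[Stratification of torsion]\label{thm:strat}\mbox{}
\begin{enumerate}
\item For every $d$, the set of $d$-Olson degrees has a logarithmic density. The densities of the distinct sets sum to $1$.
\item The $2$-Olson degrees have positive lower asymptotic density.
\item Let $\sH=\{h(\Delta):\Delta\equiv1\pmod{24}\}$. If the integers with a divisor in $\sH$ have asymptotic density $1$, then the $4$-Olson degrees have asymptotic density $0$. Otherwise the $4$-Olson degrees have positive logarithmic density.
\end{enumerate}
\end{thm}

\noindent Soundararajan's conjecture on the number of fields with a given class number \cite{Sound} suggests that $\sH$ contains all large primes. We therefore expect positivity to fail at $d=4$, but we cannot prove this. Nor do we settle Clark's questions for asymptotic density; Remark \ref{rem:natural} reduces them to a statement about class numbers.

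Finally, we count the groups. Put
\[ L(x)=\exp\Bigl(\frac{\log x\,\log\log\log x}{\log\log x}\Bigr),\qquad \Phi(x)=\max_{m\le x}\#\{n:\varphi(n)=m\}. \]
It is shown in \cite[\S6]{BP} that $x^\eta<\max_{d\le x}\#\T(d)\le x/L(x)^{1+o(1)}$ for some $\eta>0$ and all large $x$. The upper bound is conjectured there to be sharp.

\begin{thm}\label{thm:count}
As $x\to\infty$, we have $\max_{d\le x}\#\T(d)=\Phi(x)\,L(x)^{o(1)}$.
\end{thm}

\noindent So the conjecture of \cite{BP} is equivalent to Pomerance's conjecture \cite{Pom80} that $\Phi(x)=x/L(x)^{1+o(1)}$. A recent preprint \cite{OpenAI} proves that for each $\epsilon>0$, infinitely many $m$ have more than $m^{1-\epsilon}$ preimages under $\varphi$. Granting that result, Theorem \ref{thm:count} gives $\#\T(d)>d^{1-\epsilon}$ for infinitely many $d$.

\section{Determination of torsion in all degrees:\\ Proofs of Theorems \ref{thm:main} and \ref{thm:order}}

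\subsection{Background}
Let $\OO\subset K$ be the order of discriminant $\Delta$. By \cite[Corollary 7.28]{Cox},
\begin{equation}\label{eq:class}
h'(n^2\Delta)=h'(\Delta)\,\psi_\Delta(n),\qquad\text{where}\quad\psi_\Delta(n)=n\prod_{p\mid n}\Bigl(1-\leg{\Delta}{p}\frac1p\Bigr)=\frac{\#(\OO/n\OO)^\times}{\varphi(n)}.
\end{equation}
Write $\OO_p=\OO\otimes\Z_p$ and $K_p=K\otimes\Q_p$, and put
\[ V=K/\OO=\bigoplus_pV_p,\qquad U=\prod_p\OO_p^\times,\qquad\Gamma=U\cup Uc,\qquad\mu=\OO^\times. \]
Here $V_p=K_p/\OO_p$ and $c$ is conjugation. Thus $\Gamma$ is the group of $\OO$-linear or $\OO$-antilinear automorphisms of $V$, and $\mu$ is a normal subgroup. The absolute Galois group of $F$ is denoted $\gal_F$.

Let $\fa=\bar\fa$ be an invertible fractional $\OO$-ideal, with local generators $\lambda=(\lambda_p)$. The field $F_0=\Q(j(\fa))$ is real and has degree $h(\Delta)$. Choose $E_0$ over $F_0$ with $E_0(\C)\cong\C/\fa$, and identify $V$ with $E_0[\tors]=K/\fa$ through multiplication by $\lambda$. The Galois action gives $\rho\colon\gal_{F_0}\to\Gamma$, with $\rho^{-1}(U)=\gal_{KF_0}$. Stevenhagen's theorem (\cite{Stev}, \cite[Theorem 1.4]{BC1}) says that for every $n$, the group $\gal_{KF_0}$ surjects onto the quotient of $(\OO/n\OO)^\times$ by the image of $\mu$. By compactness,
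\begin{equation}\label{eq:image}
\mu\cdot\rho(\gal_{F_0})=\Gamma.
\end{equation}

The following is a variant of \cite[Theorem 2.1]{BCS}.

\begin{lemma}\label{lem:extend}
Let $E$ be an elliptic curve over a number field $F$, and let $n\ge1$. There is an extension $F'/F$ of degree $n$ with $E(F')[\tors]=E(F)[\tors]$. It can be chosen to contain $K$ only if $F$ does, and to have a real embedding if $F$ does.
\end{lemma}

\begin{proof}
Let $F_1$ be generated over $F$ by $K$ and the torsion points of degree at most $n$ over $F$. By Northcott's theorem, $F_1$ is a number field. Take a prime $\ell$ unramified in $F_1$, and let $F'=F(\ell^{1/n})$. Then $F'/F$ has degree $n$ and is totally ramified above $\ell$, so $F'\cap F_1=F$. Real embeddings of $F$ extend to $F'$.
\end{proof}

For an open subgroup $H\subset\Gamma$ with $H\cap\mu=1$, define $\deg H=\frac12h'(\Delta)[\Gamma:H]$.

\begin{prop}\label{prop:galois}\mbox{}
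\begin{enumerate}
\item Let $H$ be such a subgroup. Then $\deg H$ is an integer. For each multiple $d$ of $\deg H$, there is a $\Delta$-CM curve $E$ over a field $F$ of degree $d$ with $E(F)[\tors]\cong V^H$, where $K\subset F$ if and only if $H\subset U$. If $H\cap Uc$ contains an involution, $F$ can be taken to have a real embedding.
\item Let $E$ be a $\Delta$-CM curve over a number field $F$. One can identify $E[\tors]$ with $V$ so that the image $I$ of $\gal_F$ lies in $\Gamma$, with $I\subset U$ if and only if $K\subset F$, and so that $\deg H\mid[F:\Q]$ for every $H$ as above containing $I$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $F_H$ be the fixed field of $\rho^{-1}(\mu H)$. By \eqref{eq:image}, $[F_H:\Q]=h(\Delta)[\Gamma:\mu H]=\deg H$, and $K\subset F_H$ exactly when $H\subset U$. For $\sigma\in\gal_{F_H}$ there is a unique $\xi_\sigma\in\mu$ with $\xi_\sigma\rho(\sigma)\in H$. The map $\sigma\mapsto\xi_\sigma\rho(\sigma)$ is $\rho$ followed by the projection $\mu\rtimes H\to H$. It is therefore a continuous homomorphism, and it is onto by \eqref{eq:image}. So $\xi$ is a cocycle with values in $\operatorname{Aut}E_0$, and the twist of $E_0$ by $\xi$ over $F_H$ has Galois image $H$. Its rational torsion subgroup is $V^H$. Lemma \ref{lem:extend} handles the multiples of $\deg H$.

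Suppose $uc\in H$ is an involution, so that $u\bar u=1$. By Hilbert's Theorem 90, $u_p=\bar\lambda_p/\lambda_p$ for some $\lambda_p\in K_p^\times$, and $\lambda_p$ can be taken to be a unit for $p\nmid\Delta$. The ideal $\fa$ with local generators $\lambda_p$ satisfies $\bar\fa=\fa$, and we use it in the construction above. Complex conjugation acts antiholomorphically on $E_0(\C)=\C/\fa$, hence as $z\mapsto\zeta\bar z$ with $\zeta\in\mu$. Its image under $\rho$ is $\zeta uc\in\mu H$, so $F_H$ is real.

For (2), take $\fa=\OO$ and embed $F$ in $\C$ so that $j(E)=j(\OO)$. Then $E$ is a twist of $E_0$ over $F$, so each $\sigma\in\gal_F$ acts by an element of $\mu\rho(\sigma)$. If $I\subset H$, then $\rho(\gal_F)\subset\mu H$, and so $F\supset F_H$.
\end{proof}

\subsection{The stabilizer of a finite subgroup}\label{sec:stab}
Let $T=\bigoplus T_p\subset V$ be isomorphic to $G_{M,N}$ and not small. Let $H$ be its pointwise stabilizer in $\Gamma$. For $\zeta\ne1$ in $\mu$, the kernel of $\zeta-1$ on $V$ is $V[2]$ or has order at most $3$. Hence $H\cap\mu=1$.

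Let $H_p^+$ and $H_p^-$ be the sets of elements of $\OO_p^\times$ and $\OO_p^\times c$ that fix $T_p$ pointwise, and put $H_p=H_p^+\cup H_p^-$. Then $H$ is the union of $H^+=\prod H_p^+$ and $\prod H_p^-$. In particular, $H\neq H^+$ exactly when every $H_p^-$ is nonempty, and in that case $H$ acts on $V_p$ through $H_p$.

Fix $p$, and write $a=v_p(M)$, $b=v_p(N)$, and $v=v_p$. Choose a $\Z_p$-basis $\omega_1,\omega_2$ of $\OO_p$ with
\begin{equation}\label{eq:Tp}
T_p=\langle p^{-b}\omega_1,\ p^{-a}\omega_2\rangle.
\end{equation}
Put $\theta=\bar\omega_1\omega_2$. After scaling $\omega_2$ by an element of $\Z_p^\times$, we have $\theta-\bar\theta=\sqrt\Delta$, so that $\OO_p=\Z_p[\theta]$. Let
\[ A=\omega_1\bar\omega_1,\qquad B=\theta+\bar\theta,\qquad C=\omega_2\bar\omega_2. \]
These are the coefficients of the norm form. Thus $B^2-4AC=\Delta$, and one of $A,B,C$ is a unit. In our basis,
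\begin{equation}\label{eq:theta}
\theta=\begin{pmatrix}0&-C\\A&B\end{pmatrix}.
\end{equation}
For constructions, we mostly use the \emph{standard basis} attached to an element $B\in\Delta+2\Z_p$. This is $\omega_1=(B-\sqrt\Delta)/2$, $\omega_2=1$, for which $A=(B^2-\Delta)/4$ and $C=1$.

\begin{lemma}\label{lem:stab}
Put $e=e_p=\max\{a,\,b-v(A)\}$.
\begin{enumerate}
\item $H_p^+=\{x+y\theta\in\OO_p^\times:\ p^b\mid x-1,\ p^e\mid y\}$. It has index $\varphi(p^b)\psi_\Delta(p^e)$ in $\OO_p^\times$.
\item Suppose $b\ge1$. If $p^a\nmid2$, then $H_p^-$ is empty. If $p^a\mid2$, then $H_p^-$ consists of the multiples, by scalars in $1+p^b\Z_p$, of the matrices
\begin{equation}\label{eq:anti}
\begin{pmatrix}1&\beta\\\gamma&-1\end{pmatrix}\qquad\text{with}\quad B=\beta A-\gamma C,\quad\beta\in p^a\Z_p,\quad\gamma\in p^b\Z_p.
\end{equation}
Such a matrix is an involution if $\beta\gamma=0$.
\end{enumerate}
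\end{lemma}

\begin{proof}
By \eqref{eq:theta}, $x+y\theta$ fixes $T_p$ if and only if $p^b$ divides $x-1$ and $yA$, and $p^a$ divides $yB$ and $yC$. Since one of $A,B,C$ is a unit, this is the stated condition. The group $(\Z_p+p^e\OO_p)^\times$ has index $\psi_\Delta(p^e)$ in $\OO_p^\times$. It acts on $\langle p^{-b}\omega_1\rangle$ by a surjection onto $(\Z/p^b\Z)^\times$ with kernel $H_p^+$. This proves (1).

The subspace $K_pc$ is the orthogonal complement of $K_p$ in $\operatorname{End}_{\Q_p}(K_p)$ under the trace pairing. So $\OO_p^\times c$ consists of the $g\in\operatorname{GL}_2(\Z_p)$ with $\operatorname{tr}g=\operatorname{tr}(g\theta)=0$. These are the invertible matrices $\left(\begin{smallmatrix}\alpha&\beta\\\gamma&-\alpha\end{smallmatrix}\right)$ with $\alpha B=\beta A-\gamma C$. Such a matrix fixes $T_p$ if and only if $p^b$ divides $\alpha-1$ and $\gamma$, and $p^a$ divides $\alpha+1$ and $\beta$. This forces $p^a\mid2$, and dividing by $\alpha$ gives \eqref{eq:anti}. Conversely, the square of a matrix \eqref{eq:anti} is the unit scalar $1+\beta\gamma$, so the matrix is invertible.
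\end{proof}

Put $m_T=\prod_pp^{e_p}$. Lemma \ref{lem:stab}(1) and \eqref{eq:class} give
\begin{equation}\label{eq:deg}
\deg H^+=\varphi(N)\,h'(m_T^2\Delta),\qquad\text{and}\qquad\deg H=\tfrac12\varphi(N)\,h'(m_T^2\Delta)\quad\text{if }H\ne H^+.
\end{equation}
The next lemma decides whether these groups fix any points outside $T$.

\begin{lemma}\label{lem:fixed}
Let $J$ be $H_p^+$ or $H_p$.
\begin{enumerate}
\item If $b=0$, then $V_p^J=T_p$ if and only if $p$ is odd or $\Delta\equiv5\pmod8$.
\item If $b\ge1$, then $V_p^J=T_p$ if and only if $J$ acts nontrivially on $V[p^{a+1}]$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $b=0$, then $T_p=0$ and $J\supset\OO_p^\times$. Since $-1\in J$, odd $p$ are settled. Let $p=2$. If $\Delta\equiv5\pmod8$, then $\OO/2\OO\cong\mathbb{F}_4$, and $J$ permutes the three points of order $2$ transitively. Otherwise $(\OO/2\OO)^\times$ has order at most $2$. Then $J$ acts on those three points through a $2$-group, and so fixes one.

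If $b\ge1$, then $1+p^b\in J$, so $T_p\subset V_p^J\subset V[p^b]$. By \eqref{eq:Tp}, a group between $T_p$ and $V[p^b]$ differs from $T_p$ exactly when it contains $V[p^{a+1}]$.
\end{proof}

\subsection{Fields containing the CM field}

\begin{proof}[Proof of Theorem \ref{thm:order}(1)]
Suppose $K\subset F$ and $T=E(F)[\tors]\cong G$. Then $T$ is an $\OO$-module. The condition $\theta\cdot p^{-b}\omega_1\in T_p$ says that $p^{b-a}\mid A$. Hence $e_p=a$ and $\Delta\in B^2+4p^{b-a}\Z_p$ for every $p$. So $m_T=M$, and $\Delta$ is a square modulo $4N/M$. The Galois image lies in $H^+$, so Proposition \ref{prop:galois}(2) and \eqref{eq:deg} give the condition on $d$. Galois acts on $E[2]$ through $(\OO/2\OO)^\times$, which has order $2$ if $\Delta$ is even and is trivial if $\Delta\equiv1\pmod8$. This gives the parity conditions.

Conversely, assume the stated conditions. Choose an integer $B$ with $B^2\equiv\Delta\pmod{4N/M}$, and define each $T_p$ by \eqref{eq:Tp} in the standard basis attached to $B$. Then $p^{b-a}\mid A$ for all $p$, so $m_T=M$. By Proposition \ref{prop:galois}(1) and \eqref{eq:deg}, it suffices to show that $V^{H^+}=T$.

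If $N$ is odd, the parity conditions force $\Delta\equiv5\pmod8$. So Lemma \ref{lem:fixed}(1) handles all $p\nmid N$. For $p\mid N$, the elements $1\pm p^a\theta$ act nontrivially on $V[p^{a+1}]$, and they lie in $H_p^+$ if they are units. Their norms are congruent to $1\pm p^aB$ modulo $p$. Hence one of them is a unit unless $p=2$, $a=0$, and $B$ is odd. In that case $M$ is odd and $\Delta\equiv B^2\equiv1\pmod8$, which is excluded. Lemma \ref{lem:fixed}(2) finishes the proof.
\end{proof}

\subsection{Fields not containing the CM field}
Call $T_p$ \emph{admissible} if $H_p^-\ne\emptyset$ and $V_p^{H_p}=T_p$. For odd $p$, we read $v_p(\Delta^*)$ as $v_p(\Delta)$, in agreement with every row of the table.

\begin{lemma}\label{lem:adm}
An admissible $T_p\cong G_{p^a,p^b}$ exists if and only if $p$ is odd and $a=0$, or $p=2$ and $(2^a,\Delta,b)$ appears in the table of Theorem \ref{thm:order}. In these cases, every admissible $T_p$ has
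\[ e_p\ge\max\{a,\,b-v_p(\Delta^*)\}, \]
and there is one for which equality holds and $H_p^-$ contains an involution.
\end{lemma}

\begin{proof}
If $b=0$, then $e_p=0$ and $c\in H_p^-$, and we apply Lemma \ref{lem:fixed}(1). Let $b\ge1$. By Lemma \ref{lem:stab}(2), we may assume $p^a\mid2$. Put
\[ s=b-e_p=\min\{v(A),\,b-a\}. \]
The claimed inequality says that $s\le v(\Delta^*)$. Equality means that $s=\min\{v(\Delta^*),b-a\}$.

\smallskip
\noindent\textsc{Case 1:} \emph{$p$ is odd and $a=0$, or $p=2$ and $a=1$.} Here $p^{a+1}>2$, so no matrix of trace $0$ is the identity modulo $p^{a+1}$. By Lemma \ref{lem:fixed}(2), $T_p$ is admissible exactly when \eqref{eq:anti} has a solution. A solution gives $p^{s+a}\mid B$, whence $\Delta=B^2-4AC\in4p^s\Z_p$. So $\Delta/4\in\Z_p$ and $s\le v(\Delta/4)=v(\Delta^*)$. Conversely, if $\Delta/4\in\Z_p$, take the standard basis with $B=0$. Then $A=-\Delta/4$, and we may take $\beta=\gamma=0$.

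\smallskip
\noindent\textsc{Case 2:} \emph{$p=2$ and $a=0$.} If the coset $H_2^-$ is nonempty, it generates $H_2$. A matrix \eqref{eq:anti} is nontrivial modulo $2$ exactly when $\beta$ is odd. So $T_2$ is admissible if and only if \eqref{eq:anti} has a solution with $\beta$ odd.

Suppose it does. Then $\min\{v(B),b\}=s$, and $C$ is odd if $s\ge1$. From $\Delta=B^2-4AC$ we read off:
\begin{itemize}
\item $s=0$ if and only if $\Delta$ is odd;
\item if $s=1<b$, then $\Delta\equiv4-8\equiv12\pmod{16}$;
\item if $s\ge2$, then $2^{s+2}\mid\Delta$;
\item if $s=2<b$, then $\Delta/16$ is a difference of two odd numbers, so $32\mid\Delta$.
\end{itemize}
The first and third statements give $s\le v(\Delta^*)$. Moreover, if $\Delta\equiv4,8\pmod{16}$ then $b=s=1$, and if $\Delta\equiv16\pmod{32}$ then $b=s\le2$. These are the restrictions in the table.

It remains to give the constructions.
\begin{itemize}
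\item If $\Delta$ is odd, take $\omega_1=1$ and $\omega_2=(1+\sqrt\Delta)/2$. Then $A=B=1$, and $\beta=1$, $\gamma=0$ is a solution.
\item If $\Delta\equiv12\pmod{16}$ or $32\mid\Delta$, take the standard basis with $B=\Delta^*$. Then $A=\frac\Delta4(\frac\Delta4-1)$ or $A=\frac\Delta4(\frac\Delta{16}-1)$, respectively. In both cases $v(A)=v(B)=v(\Delta^*)$, and $\beta=B/A$, $\gamma=0$ is a solution.
\item In the remaining two rows, take the standard basis with $B=\Delta/2$. Then $2^b$ divides both $B$ and $A=\frac\Delta4(\frac\Delta4-1)$. So $s=b$, and every $\beta\in\Z_2$ gives a solution, with $\gamma=\beta A-B$. The choice $\beta=1$ shows admissibility, and $\beta=0$ gives an involution.\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:order}(2)]
Suppose $K\not\subset F$ and $T=E(F)[\tors]\cong G$. The Galois image $I$ lies in $H$ but not in $U$, so $H\ne H^+$. Also $T\subset V^H\subset V^I=T$. Thus every $T_p$ is admissible. By Lemma \ref{lem:adm}, $(M,\Delta,v_2(N))$ appears in the table and $m\mid m_T$. The condition on $d$ follows from Proposition \ref{prop:galois}(2), \eqref{eq:deg}, and \eqref{eq:class}.

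Conversely, choose each $T_p$ as in the last assertion of Lemma \ref{lem:adm}. Then $V^H=T\cong G$, we have $m_T=m$, and $H\cap Uc$ contains an involution. Apply Proposition \ref{prop:galois}(1) and \eqref{eq:deg}.
\end{proof}

\subsection{Proof of the All Degree Theorem}
The small groups occur over $\Q$ by \cite{Olson}, hence in every degree by Lemma \ref{lem:extend}. Let $G=G_{M,N}$ be any other group.

The conditions of Theorem \ref{thm:order}(1) imply (a), and they force $\Delta\equiv5\pmod8$ when $N$ is odd. Conversely, a discriminant as in (a) satisfies those conditions unless $\Delta\equiv1\pmod8$, $M$ is odd, and $N$ is even. In that case $4\Delta$ satisfies them, since $h'(4M^2\Delta)=h'(M^2\Delta)$ by \eqref{eq:class}.

Next suppose $\Delta$ satisfies the conditions of Theorem \ref{thm:order}(2). We show that $m^2\Delta$ satisfies (b). If $N$ is odd, then so is $m$, and $m^2\Delta\equiv5\pmod8$. In all cases $N\mid m\Delta^*$, so $N\mid m^2\Delta$. When $4\mid MN$, it is enough to check further that $4M$ divides $m\Delta/\Delta^*$. This is clear if $\Delta^*=\Delta/4$. Otherwise $M=1$ and $4\mid N$. Then either $\Delta$ is odd and $4\mid m$, or $\Delta\equiv12\pmod{16}$ and $2\mid m$. Hence $N^*\mid m^2\Delta$. As $N^*\ge5$, we also have $h'(m^2\Delta)=h(m^2\Delta)$.

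Finally, suppose $\Delta$ satisfies (b). If $M=1$, then $(1,\Delta,v_2(N))$ appears in the table and $N\mid\Delta^*$. So Theorem \ref{thm:order}(2) applies with $m=1$. If $M=2$, then $\Delta_1=\Delta/4$ is divisible by $2N$. So $\Delta_1$ is an even discriminant with $\frac N2\mid\Delta_1^*$, and Theorem \ref{thm:order}(2) applies to $\Delta_1$ with $m=2$. In both cases $G$ occurs in every degree divisible by $\frac12\varphi(N)h(\Delta)$. \qed

\begin{proof}[Proof of Corollary \ref{cor:even}]
A subgroup of $G_{M,N}$ is isomorphic to $G_{M',N'}$ with $M'\mid M$ and $N'\mid N$. We may assume that it is not small. As $N'$ is even, no condition modulo $8$ is imposed. If $\Delta$ satisfies (a) for $G_{M,N}$, then $(M/M')^2\Delta$ satisfies (a) for $G_{M',N'}$. If $\Delta$ satisfies (b) for $G_{M,N}$, then it also does for $G_{M',N'}$.
\end{proof}

\begin{remark}\label{rem:genus}
By genus theory \cite[Proposition 3.11]{Cox}, $h(\Delta)$ is odd exactly when $\Delta$ is $-4$, $-8$, $-16$, $-\ell^{2k+1}$, or $-4\ell^{2k+1}$, with $\ell\equiv3\pmod4$ prime. For odd $d$, only (b) can hold, since (a) produces a field containing $K$. Then $M=1$ and $N\in\{4,\ell^n,2\ell^n\}$. For $N=\ell^n$ we need $\Delta=-\ell^{2k+1}\equiv5\pmod8$, and for $N=2\ell^n$ we need $\Delta=-4\ell^{2k+1}$. In both cases $k\ge\lfloor n/2\rfloor$. Evaluating $h(\Delta)$ by \eqref{eq:class} recovers Theorem \ref{thm:odd}.
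\end{remark}

For later use, note that Theorem \ref{thm:main} contains the divisibility
\begin{equation}\label{eq:6d}
G_{M,N}\in\T(d)\quad\Longrightarrow\quad\varphi(N)\mid6d.
\end{equation}

\section{Stratification of torsion:\\ Proof of Theorem \ref{thm:strat}}

Let $\sC(d)$ be the set of $d$-Olson degrees. Write $\M(\sA)$ for the set of positive integers with a divisor in $\sA$, and $\delta(\cdot)$ for logarithmic density. We use four known results.

\begin{prop}\label{prop:known}\mbox{}
\begin{enumerate}
\item \textup{(Davenport--Erd\H{o}s \cite{DE})} $\delta(\M(\sA))$ always exists. It equals the lower asymptotic density of $\M(\sA)$, and also the limit as $z\to\infty$ of the density of $\M(\sA\cap[1,z])$.
\item \textup{(Behrend \cite{Behrend}, extended to infinite sets by (1))} For all $\sA$ and $\sB$,
\[ 1-\delta(\M(\sA\cup\sB))\ge\bigl(1-\delta(\M(\sA))\bigr)\bigl(1-\delta(\M(\sB))\bigr). \]
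\item \textup{(Erd\H{o}s--Wagstaff \cite[Theorem 2]{EW})} The upper density of the integers divisible by $p-1$ for some prime $p>z$ tends to $0$ as $z\to\infty$.
\item \textup{(Bourdon--Clark--Pollack \cite{BCP})} The upper density of the $d$ for which $\T(d)$ contains a group of order greater than $z$ tends to $0$ as $z\to\infty$.
\end{enumerate}
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:strat}(1)]
By Lemma \ref{lem:extend}, the sets $\{n:\T(n)\supseteq\T(d)\}$ and $\{n:\T(n)\supsetneq\T(d)\}$ are closed under taking multiples. So both have logarithmic densities, and hence so does their difference $\sC(d)$. The distinct sets $\sC(d)$ are disjoint, so their densities sum to at most $1$. The degrees in which every CM torsion subgroup has order at most $z$ form a finite union of these sets. By Proposition \ref{prop:known}(4), the logarithmic density of this union tends to $1$ as $z\to\infty$.
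\end{proof}

For the other two parts, put
\[ \sB=\Bigl\{\frac{p-1}{\gcd(p-1,24)}:\ p\text{ prime},\ p-1\nmid24\Bigr\}. \]
The next proof uses the lists $\T(2)$ and $\T(4)$ of \cite{CCRS}, which can be read from \S\ref{sec:table}.

\begin{lemma}\label{lem:24}
Let $n\notin\M(\sB)$. Then $\T(2n)=\T(2)$. If also $n\notin\M(\sH)$, then $\T(4n)=\T(4)$.
\end{lemma}

\begin{proof}
Since $n\notin\M(\sB)$, the only primes $p$ with $p-1\mid24n$ are those in $S=\{2,3,5,7,13\}$. Taking $p=17,19,11,29,53$ shows that $S\subset\sB$. So $n$ has no prime factor in $S$.

Let $k\in\{2,4\}$, and suppose $G=G_{M,N}$ lies in $\T(kn)$ but not in $\T(k)$. Theorem \ref{thm:main} provides $\Delta$ such that the integer $D\,h'(\Delta)$ divides $kn$ but not $k$. Here $D=\varphi(N)\psi_\Delta(M)$ in case (a), and $D=\frac12\varphi(N)$ in case (b). By \eqref{eq:6d}, all prime factors of $N$ lie in $S$. The same is then true of $D$, so $D$ is prime to $n$. It follows that $\Delta<-4$ and $D\mid k$. Note also that $\T(2)$ contains every $G_{M,N}$ with $M\le2$ and $\varphi(N)\le2$.

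In case (b), we therefore have $\varphi(N)\in\{4,8\}$. Then $\Delta$ is divisible by $5$, $32$, or $48$, so $h(\Delta)$ is even by Remark \ref{rem:genus}. As $n$ is odd, this forces $k=4$, $\varphi(N)=4$, and $4\nmid h(\Delta)$. The only group outside $\T(4)$ with $M\le2$ and $\varphi(N)=4$ is $G_{2,12}$. But for this group $96\mid\Delta$, and genus theory gives $4\mid h(\Delta)$. So case (b) is impossible.

In case (a), observe that $\psi_\Delta(M)=1$ only if $M=1$, or $M=2$ and $\Delta\equiv1\pmod8$. Hence $k=4$, and either $\varphi(N)=2$, or $\varphi(N)=4$ and $M\le2$. The only such groups outside $\T(4)$ are $G_{6,6}$ and $G_{2,12}$. For both, $D=4$, so $h(\Delta)\mid n$. For $G_{6,6}$, the equality $\psi_\Delta(6)=2$ gives $\Delta\equiv1\pmod{24}$. For $G_{2,12}$, we know that $\Delta\equiv1\pmod8$ and that $\Delta$ is a square modulo $3$. Since $h(\Delta)$ is odd, Remark \ref{rem:genus} shows that $3\nmid\Delta$. So again $\Delta\equiv1\pmod{24}$. In both cases $n\in\M(\sH)$.
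\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:strat}(2), (3)]
If $n$ has a divisor in $\sB$ exceeding $z$, then $p-1\mid24n$ for some prime $p>z$. By Proposition \ref{prop:known}(3), the upper density of $\M(\sB\cap(z,\infty))$ therefore tends to $0$. So $\M(\sB)$ has an asymptotic density. As $1\notin\sB$, the set $\M(\sB\cap[1,z])$ has density less than $1$. Behrend's inequality, with $z$ large, now shows that $\M(\sB)$ has density less than $1$. Part (2) follows from Lemma \ref{lem:24}.

The group $G_{4,4}$ lies in $\T(4)$. By Theorem \ref{thm:main}, it occurs only in degrees divisible by some $2h(16\Delta)=4h(4\Delta)$. So $\sC(4)\subset4\Z$. The group $G_{6,6}$ is not in $\T(4)$, but by (a) it lies in $\T(4n)$ whenever $n\in\M(\sH)$. With Lemma \ref{lem:24}, this gives
\[ \{4n:n\notin\M(\sB\cup\sH)\}\subset\sC(4)\subset\{4n:n\notin\M(\sH)\}. \]
If $\M(\sH)$ has asymptotic density $1$, the right-hand set has density $0$. Otherwise $\delta(\M(\sH))<1$ by Proposition \ref{prop:known}(1), and Behrend's inequality shows that the left-hand set has positive logarithmic density.
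\end{proof}

\begin{remark}\label{rem:natural}
Suppose that $\M(\{h(\Delta):\Delta\equiv r\pmod q\})$ has an asymptotic density for all $r$ and $q$. Then both of Clark's questions have affirmative answers. Indeed, by Theorem \ref{thm:main} and \eqref{eq:class}, the set of degrees in which a given group occurs is a finite union of dilates of such sets and of $\Z^+$. By Proposition \ref{prop:known}(1), it then differs from a periodic set by a set of arbitrarily small upper density. Proposition \ref{prop:known}(4) passes this property on to $\sC(d)$. So $\sC(d)$ has an asymptotic density, and Theorem \ref{thm:strat}(1) gives the sum.
\end{remark}

\section{Counting the groups in a given degree:\\ Proof of Theorem \ref{thm:count}}

Let $R(m)$ be the set of odd squarefree $n$ with $\varphi(n)\mid m$, and put $\Psi(x)=\max_{m\le x}\#R(m)$. Fix a small $\epsilon>0$. For large $x$, write
\[ L=L(x),\qquad y=\lceil L^\epsilon\rceil,\qquad t=\max_{n\le x^2}\tau(n), \]
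where $\tau$ is the divisor function. Its maximal order gives $t=L^{o(1)}$. If $\varphi(n)\le6x$, then $n\le x^2$ and $n/\varphi(n)\le\tau(n)\le t$. An integer is determined by its totient and its radical, so
\begin{equation}\label{eq:PhiPsi}
\tfrac12\Phi(x)\le\Psi(x)\le t\,\Phi(x).
\end{equation}

\begin{lemma}\label{lem:regular}
We have $\Psi(x)\le2t^2y\,\Psi(x/y)$. Moreover, there is an absolute constant $\eta\in(0,1)$ such that $\Psi(x/u)\le t^2u^{-\eta}\Psi(x)$ for all sufficiently large $u\le x$.
\end{lemma}

\begin{proof}
Let $m\le x$. At most $ty$ elements $n\in R(m)$ have $\varphi(n)<y$. Any other $n$ has a minimal divisor $q$ with $\varphi(q)\ge y$. Then $q=pq'$ with $p-1\mid m$ and $\varphi(q')<y$, so there are at most $t^2y$ choices for $q$. Since $n/q\in R(m/\varphi(q))$, the first bound follows.

The least common multiple maps $R(m_1)\times R(m_2)$ to $R(m_1m_2)$. If $m_1m_2\le x$, its fibers have at most $t^2$ elements. Hence $\Psi(x/u)\Psi(u)\le t^2\Psi(x)$. Erd\H{o}s \cite{Erdos} showed that $\Phi(u)$ exceeds a fixed positive power of $u$ for all large $u$; see also \cite[Theorem 4.6]{Pom89}. The second bound follows from this and \eqref{eq:PhiPsi}.
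\end{proof}

Call an odd squarefree $q\in(1,x^2]$ \emph{bad} if $\bigl|\sum_{k\le y}\leg kq\bigr|\ge y/t$. We bound the bad moduli by the standard device of applying the large sieve to a high power of the sum.

\begin{lemma}\label{lem:bad}
As $x\to\infty$, we have $\sum_{q\text{ bad}}q^{-\eta}\le y^{-\eta+o(1)}$.
\end{lemma}

\begin{proof}
The Jacobi symbol $\leg\cdot q$ is a nontrivial primitive character modulo $q$. In particular, a bad $q$ is at least $y/t$. Let $y/t\le Q\le2x^2$, and put $r=\lceil2\log Q/\log y\rceil$. Then $y^r\ge Q^2$ and $r\le4\log Q/\log y\ll_\epsilon\log\log x$. With $\tau_r$ the $r$-fold divisor function, the large sieve gives
\[ \sum_{\substack{q\le Q\\q\text{ bad}}}\Bigl|\sum_{k\le y}\leg kq\Bigr|^{2r}\le(Q^2+y^r)\sum_{k\le y^r}\tau_r(k)^2\le2y^{2r}(1+r\log y)^{r^2}. \]
So the number of bad $q\le Q$ is at most $2t^{2r}(1+r\log y)^{r^2}$. This is $Q^{o(1)}$, uniformly in $Q$. Now sum over dyadic ranges.
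\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:count}]
By \eqref{eq:6d}, for $d\le x$ there are at most $t\,\Phi(6x)$ choices for $N$, and then at most $t$ for $M$. By \eqref{eq:PhiPsi} and Lemma \ref{lem:regular} (applied at $6x$), it follows that $\#\T(d)\le\Phi(x)L^{O(\epsilon)}$.

For the lower bound, choose $m\le x$ with $\#R(m)=\Psi(x)$. By Lemmas \ref{lem:regular} and \ref{lem:bad}, the number of $n\in R(m)$ with a bad divisor is at most
\[ \sum_{\substack{q\text{ bad}\\\varphi(q)\mid m}}\Psi(x/\varphi(q))\le t^3\,\Psi(x)\sum_{q\text{ bad}}q^{-\eta}=o(\Psi(x)). \]
Every other $n\in R(m)$ satisfies
\[ \sum_{k\le y}\prod_{p\mid n}\Bigl(1+\leg{-k}p\Bigr)=\sum_{q\mid n}\leg{-1}q\sum_{k\le y}\leg kq\ge y-(t-1)\frac yt>0, \]
so $-k$ is a square modulo $n$ for some $k\le y$. A single $k$ therefore serves for at least $\Psi(x)/(2y)$ values of $n$. For each of them, $\Delta=-16k$ is a square modulo $8n$, and Theorem \ref{thm:main} gives $\Z/2n\Z\in\T(m\,h(\Delta))$. Since $h(\Delta)\ll y^{1/2}\log y$, we conclude that for large $x$,
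\[ \max_{d\le xy}\#\T(d)\ge\Psi(x)/(2y). \]
Apply this with $x/y$ in place of $x$, and use Lemma \ref{lem:regular} and \eqref{eq:PhiPsi}. We obtain $\max_{d\le x}\#\T(d)\ge\Phi(x)L^{-O(\epsilon)}$. As $\epsilon$ is arbitrary, the theorem follows.
\end{proof}

\section{CM torsion subgroups in degrees dividing $16$}\label{sec:table}

Row $d$ below lists the groups that occur in degree $d$ but in no proper divisor of $d$. We write $N$ for $\Z/N\Z$ and $(M,N)$ for $G_{M,N}$. The entries are obtained from Theorem \ref{thm:main} and the known discriminants of small class number. The first four rows lie in the range of \cite{CCRS}.

\begin{center}
\begin{tabular}{c|p{.78\textwidth}}
Degree & New torsion subgroups\\ \midrule
1 & $1$, $2$, $3$, $4$, $6$, $(2,2)$\\[.5ex]
2 & $7$, $10$, $(2,4)$, $(2,6)$, $(3,3)$\\[.5ex]
4 & $5$, $8$, $12$, $13$, $21$, $(2,8)$, $(2,10)$, $(3,6)$, $(4,4)$\\[.5ex]
8 & $15$, $16$, $20$, $30$, $34$, $39$, $(2,12)$, $(2,16)$, $(2,20)$, $(4,8)$, $(4,12)$, $(5,5)$, $(5,10)$, $(6,6)$\\[.5ex]
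16 & $17$, $24$, $32$, $40$, $(2,24)$, $(2,30)$, $(2,32)$, $(2,34)$, $(3,12)$, $(3,15)$, $(3,30)$, $(4,16)$, $(4,20)$, $(5,15)$, $(6,12)$, $(8,8)$, $(10,10)$
\end{tabular}
\end{center}

\noindent Each group in the last row satisfies (a) with some $\Delta\in\{-3,-4,-7,-11,-15,-16,-19\}$.

\end{document}
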